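\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Wz}{\mathscr{W}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ah}{\hat\alpha}
\newcommand{\ab}{\bar\alpha}
\newcommand{\av}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
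\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Optimal separation of stable screw dislocations]{Optimal separation conditions for stable screw dislocation configurations in an anti--plane lattice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far apart $N$ screw dislocations must be for a nonlinear anti--plane lattice model to hold them in stable equilibrium, assuming only that a single dislocation is strongly stable. A mutual separation of $C\sqrt N$ suffices, and this order is optimal. A sufficient distance from the boundary is $C$ in every convex domain, $CN^2$ in every domain without holes, and $e^{CN}$ in an arbitrary subset of the lattice. The last two orders are optimal for the class of equilibria constructed. The constant $C$ depends neither on $N$ nor on the domain, and in convex domains infinitely many dislocations are allowed. The proofs rest on pointwise gradient estimates for a nonlinear equation on the dual lattice.
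\end{abstract}
\maketitle

\section{Introduction}

In linear elasticity, a screw dislocation is driven by the stress of every other dislocation and is drawn towards free surfaces \cite{HL}. A crystal lattice resists this motion, and keeps the dislocation in place if the force on it is small enough. This paper asks how closely $N$ dislocations may approach each other, and the surface, if the lattice is to keep all of them in place.

The description of lattice dislocations used here goes back to \cite{AO}, and the energy asymptotics of anti--plane models to \cite{P}. A single screw dislocation was shown to be a stable equilibrium in \cite{HO14}, and its far field was analysed in \cite{EOS,BBO}. For several dislocations, local minimisers were obtained in \cite{ADGP} under structural assumptions on the potential. For the piecewise quadratic potential, they were constructed in convex polygons by lattice duality in \cite{H}.

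The closest earlier result is the main theorem of Hudson and Ortner \cite{HO15}. They assume that one dislocation is strongly stable, and work in the full lattice or in a convex lattice polygon. They prove that any $N$ dislocations are held in stable equilibrium if their mutual distances exceed some $L_0(N)$ and their distances from the boundary exceed some $S_0(N,I)$. Here $I$ is the \emph{index} of the polygon, which measures the longest period of the atomic steps along its sides. The thresholds come from a compactness argument and are not quantified, and non--convex domains are left open. We know of no later improvement of these thresholds.

Under the same assumption, we show that one may take
\[
L_0=C\sqrt N,\qquad
S_0=\begin{cases}C&\text{in convex domains},\\ CN^2&\text{in domains without holes},\\ e^{CN}&\text{in arbitrary domains},\end{cases}
\]
where $C$ depends only on the potential and the stable core. We also prove matching lower bounds, in a sense made precise in Theorem~\ref{th:sharp}.

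\subsection{Outline}
Our main result, Theorem~\ref{th:main}, replaces the separation condition by a weaker one: the sums $\sum_{j\ne i}|x_i-x_j|^{-1}$ over the dislocation positions should be small. When they are small but of order one, the nonlinearity of the model acts on a region whose size grows with $N$. The residual of the linear elastic solution is then in general not small in the energy norm, which is the norm used in \cite{HO15}. We therefore estimate the nonlinear problem pointwise.

The model is described in \S\ref{sec:prelim} and the results are stated in \S\ref{sec:main}. After the ancillary results of \S\ref{sec:anc}, Theorem~\ref{th:main} is proved for convex domains, including the full lattice, in \S\ref{sec:convex}, and for other domains in \S\ref{sec:nonconvex}. The lower bounds are proved in \S\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The lattice}
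Let $a_1=(1,0)$, $a_2=(\frac12,\frac{\sqrt3}2)$ and $\La=\frac13(a_1+a_2)+\Z a_1+\Z a_2$. We write $\Bd$ for the set of oriented nearest--neighbour bonds and $\Ce$ for the set of positively oriented triangular cells. Cells are identified with their barycentres, so that $0\in\Ce$. In distances, bonds are identified with their midpoints. The closed disc $B_r(x)$ also denotes the set of sites, bonds or cells lying in it.

A \emph{1--form} is a function on bonds with $\alpha_{-b}=-\alpha_b$. Sums and norms over bonds count each unoriented bond once. We set $Dy_b=y(\xi')-y(\xi)$ for $b=(\xi,\xi')$, and $\curl\alpha(x)=\sum_{b\in\partial x}\alpha_b$ for $x\in\Ce$.

Joining cells which share a bond makes $\Ce$ a hexagonal lattice. Let $b^+$ and $b^-$ be the cells to the left and right of $b$. For $\zeta:\Ce\to\R$ put $\nabla\zeta_b=\zeta(b^+)-\zeta(b^-)$. If $\zeta$ has finite support, then
\begin{equation}\label{eq:parts}
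\sum_b\alpha_b\nabla\zeta_b=\sum_x\curl\alpha(x)\,\zeta(x).
\end{equation}
The graph Laplacian on $\Ce$ is $\Delta=-\curl\nabla$. If a 1--form $\sigma$ satisfies $\sum_b\sigma_bDv_b=0$ for all finitely supported $v$, then $\sigma=\nabla\vp$ for some $\vp:\Ce\to\R$, called its \emph{stream function}.

\subsection{Crystal domains}
A \emph{domain} is any subset $\Om\subset\La$. The bonds and cells with all their vertices in $\Om$ form the sets $\Bd^\Om$ and $\Ce^\Om$, and $d(x):=\dist(x,\La\setminus\Om)$. We call $\Om$ \emph{convex} if $\conv(\Om)\cap\La=\Om$. A \emph{hole} is a finite connected component of $\La\setminus\Om$. Convex domains have no holes, because every missing site starts a lattice ray which avoids $\Om$.

\subsection{Deformations and Burgers vector}
A \emph{strain} of a displacement $y:\Om\to\R$ is a 1--form $\alpha$ on $\Bd^\Om$ such that $\alpha-Dy$ is integer--valued. A strain with values in $[-\frac12,\frac12]$ is a \emph{bond length 1--form}. Its \emph{cores} are the cells of $\Ce^\Om$ on which $\curl\alpha\neq0$, and the \emph{Burgers vector} of a set of cells is the sum of $\curl\alpha$ over the set.

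The linear elastic dislocation is $\hat y(x)=\frac1{2\pi}\arg x$. It has the strain $\ah$, where $2\pi\ah_b$ is the signed angle subtended by $b$ at $0$. Thus $\curl\ah=1_{\{0\}}$.

\subsection{Dislocation configurations}
A \emph{configuration} in $\Om$ is a family $\D=\{(x_j,s_j)\}$ of $N\in\{1,2,\dots,\infty\}$ distinct cells $x_j\in\Ce^\Om$ with signs $s_j=\pm1$. We put
\[
\mu=\sum_js_j1_{\{x_j\}},\qquad L=\inf_{i\neq j}|x_i-x_j|,\qquad S=\inf_jd(x_j),\qquad
\Phi=\sup_i\sum_{j\neq i}\frac1{|x_i-x_j|}.
\]
The $k$th nearest dislocation to $x_i$ is at distance at least $cL\sqrt k$ from it. Hence
\begin{equation}\label{eq:PhiL}
1/L\le\Phi\le C\sqrt N/L .
\end{equation}
For each $j$ fix an orientation--preserving isometry $G_j$ with $G_j\La=\La$ and $G_jx_j=0$. For finite $N$ let $\ah^\D=\sum_js_j\,\ah\circ G_j$, which is a strain of $\sum_js_j\,\hat y\circ G_j$.

\section{Main results}\label{sec:main}

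\subsection{Energy difference functional and equilibria}
As in \cite{HO15}, the potential $\psi\in C^4(\R)$ is even and 1--periodic, and
\[
E^\Om(y;\tilde y)=\sum_{b\in\Bd^\Om}\big[\psi(Dy_b)-\psi(D\tilde y_b)\big].
\]
Let $\Wz(\Om)$ be the set of $v:\Om\to\R$ such that $Dv$ has finite support.

\begin{definition}
A displacement $y$, or a strain $\alpha$ of it, is an \emph{equilibrium} if $\sum_b\psi'(\alpha_b)Dv_b=0$ for all $v\in\Wz(\Om)$. An equilibrium is \emph{strongly stable} with constant $\lambda>0$ if
\begin{equation}\label{eq:stab}
\sum_{b\in\Bd^\Om}\psi''(\alpha_b)|Dv_b|^2\ge\lambda\|Dv\|_2^2\qquad\text{for all }v\in\Wz(\Om).
\end{equation}
\end{definition}

By Taylor's theorem, a strongly stable equilibrium satisfies $E^\Om(y+v;y)\ge0$ whenever $\|Dv\|_2$ is small, so this agrees with the definition in \cite{HO15}.

\subsection{Strong stability assumption}
Our only further hypothesis is the one made in \cite{HO15}, where examples are discussed.
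\begin{description}
\item[(STAB)] There is $u:\La\to\R$ with $Du\in\ell^2$ such that $\hat y+u$ is a strongly stable equilibrium in $\La$, with some constant $\lambda$.
\end{description}
Let $\mathcal A$ be a finite set of cells containing the cores of every bond length 1--form of $\hat y+u$. We set
\[
\alpha^*=\ah+Du,\qquad \alpha^j=s_j\,\alpha^*\circ G_j,\qquad \ab_b=\alpha^{j(b)}_b,
\]
where $j(b)$ is the least index of a dislocation nearest to $b$. Thus $\ab$ is the strain which the nearest dislocation would produce if it were alone in the infinite lattice.

From now on, $c$, $C$ and the constants implied by $\ls$ are positive and depend only on $\psi$, $u$ and $\mathcal A$.

\subsection{Existence results}

\begin{theorem}\label{th:main}
Suppose that {\bf (STAB)} holds. There exist $\eps_0,\eta_0,C>0$, with $C\eps_0\le\eta_0$, which have the following property. Let $\D$ be a configuration with $S\ge2$ in a domain $\Om\subset\La$, and suppose that
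\[
\eps:=\Phi+\beta\le\eps_0,\qquad\text{where}\quad
\beta:=\begin{cases}
1/S&\text{if $\Om$ is convex and $N\le\infty$},\\
N/\sqrt S&\text{if $\Om$ has no holes and $N<\infty$},\\
N/\log S&\text{if $\Om$ is arbitrary and $N<\infty$}.
\end{cases}
\]
Any applicable line may be used, and $\beta=0$ if $\Om=\La$.

(1) There is a strongly stable equilibrium $z$ in $\Om$, with constant $\lambda/2$. Every bond length 1--form of $z$ has its cores in the disjoint sets $G_j^{-1}\mathcal A$, and gives $G_j^{-1}\mathcal A$ the Burgers vector $s_j$.

(2) The equilibrium $z$ has a strain $\alpha$ with $\curl\alpha=\mu$ on $\Ce^\Om$ and
\[
\|\alpha-\ab\|_{\ell^\infty(\Bd^\Om)}\le C\eps .
\]
If $N<\infty$, then $\alpha=\ah^\D+Dv$ for some $v:\Om\to\R$.

(3) If $\Om$ is finite, then $\alpha$ is the only equilibrium strain of the form $\ah^\D+Dv$ with $\|\alpha-\ab\|_\infty\le\eta_0$.
\end{theorem}

Combining this with \eqref{eq:PhiL} gives the thresholds announced above.

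\begin{corollary}\label{cor}
There is a constant $C$ such that the conclusions of Theorem~\ref{th:main} hold whenever $L\ge C\sqrt N$ and one of the following is true: $\Om$ is convex and $S\ge C$; $\Om$ has no holes and $S\ge CN^2$; or $S\ge e^{CN}$.
\end{corollary}

The next theorem shows that these conditions cannot be weakened.

\begin{theorem}\label{th:sharp}
Suppose that {\bf (STAB)} holds. There exist $c,C,\eps_1>0$ with the following properties.

(1) For every large $N$, there is a configuration of $N$ dislocations in $\La$ with $L\ge c\sqrt N$ such that no displacement at all has cores and Burgers vectors as in Theorem~\ref{th:main}(1).

(2) Let $x_1,\dots,x_N\in\Ce$, with $N<\infty$, and let $1/L\le\eta\le\eps_1$. Suppose that for every choice of signs there is an equilibrium strain $\alpha$ in $\La$ with $\curl\alpha=\mu$ and $\|\alpha-\ab\|_\infty\le\eta$. Then $\Phi\le C\eta$.

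(3) Let $N\geq1$ and $T\geq2$ be integers with $N/\sqrt T\le\eps_1$. There are a finite connected domain without holes, and a configuration of $N$ dislocations with $T\le S\le4T$ and $L\ge cT/\sqrt N$, for which the strain of Theorem~\ref{th:main} satisfies $\|\alpha-\ab\|_\infty\ge cN/\sqrt T$.

(4) Statement (3) also holds for domains with one hole, with $\sqrt T$ replaced by $\log T$.
\end{theorem}

Part (1) shows that $L_0(N)$ has order exactly $\sqrt N$. Part (2) shows that $\Phi$ is the right quantity for each individual set of positions, if the signs are arbitrary. For a fixed small tolerance $\eta$, parts (3) and (4) and Theorem~\ref{th:main}(3) show that $S\gtrsim N^2$, respectively $\log S\gtrsim N$, is needed to guarantee an equilibrium $\ah^\D+Dv$ within $\eta$ of $\ab$.

\subsubsection{Strategy of the proof}
It is enough to treat finite domains, with uniform constants.
\begin{itemize}
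\item We alter $\psi$ outside the range of strains expected on each bond. By {\bf (STAB)}, the altered energy is uniformly convex.
\item The stream function of the stress of its minimiser solves a nonlinear equation on $\Ce$, with sources near the cores. This extends the duality used in \cite{H} for the quadratic potential.
\item We bound the stress by a Riesz potential of the sources. The interior bound is a lattice version of the estimates of Mingione and Duzaar \cite{M,DM}, and follows their excess decay scheme. At a convex boundary we use a one--sided iteration, in the spirit of \cite{LW}. At other boundaries we use a length--area argument and the Beurling estimate.
\item Near each core, {\bf (STAB)} and Widman's hole--filling technique \cite{W} show that the strain is close to $\alpha^j$. The alteration of $\psi$ is therefore never felt.
\end{itemize}

\subsubsection{Possible extensions}
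Our conditions ignore the signs $s_j$, and particular sign patterns may allow denser configurations. The lower bounds (3) and (4) concern equilibria close to $\ab$ in which holes carry no Burgers vector. We do not know how far $e^{CN}$ can be reduced if holes may absorb Burgers vectors. We also do not revisit the assertions of \cite{HO15} on the energy norm for fixed $N$ and on the failure of global stability.

\section{Ancillary results}\label{sec:anc}

\subsection{Stability near a core}
Since $\alpha^*_b\to0$ as $|b|\to\infty$, translating a test function to infinity in \eqref{eq:stab} gives $\psi''(0)\ge\lambda$. We rescale $\psi$ so that $\psi''(0)=1$.

\begin{lemma}\label{lem:core}
There exist $\rho_0,\gamma>0$ with the following property. Let $\rho\ge\rho_0$, and let $A_b=A_{-b}$ satisfy $|A_b-\psi''(\alpha^*_b)|\le\lambda/4$ on $B_\rho=B_\rho(0)$.

(i) For every $v$, $\sum_{b\in B_\rho}A_b|Dv_b|^2\ge\frac\lambda2\|Dv\|^2_{\ell^2(B_\rho)}$.

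(ii) If $\sum_bA_bDv_bDw_b=0$ for all $w$ supported in $B_{\rho-1}$, then
\[
\|Dv\|_{\ell^2(B_r)}\ls(r/r')^\gamma\|Dv\|_{\ell^2(B_{r'}\setminus B_{r'/4})}\qquad\text{for }\rho_0\le r\le r'/4,\quad r'\le\rho .
\]
\end{lemma}

\begin{proof}
Put $\mathcal E(r)=\|Dv\|^2_{\ell^2(B_r)}$ and $e(r)=\mathcal E(4r)-\mathcal E(r)$. Let $v_r=\chi(v-c_r)$, where $\chi$ is a standard cut--off between $B_{2r}$ and $B_{3r}$, and $c_r$ is the mean of $v$ on the annulus between them. Then $Dv_r=Dv$ on $B_r$. For large $r$, Poincar\'e's inequality on the annulus gives $\sum_{b\notin B_r}|Dv_{r,b}|^2\ls e(r)$.

Choose a large $r_1$ such that $\psi''(\alpha^*_b)\ge7\lambda/8$ outside $B_{r_1}$. For $r_1\le r\le\rho/4$, apply \eqref{eq:stab} to $v_r$ and add the bonds of $B_\rho\setminus B_r$. This gives
\[
\sum_{b\in B_\rho}\psi''(\alpha^*_b)|Dv_b|^2\ge\tfrac{7\lambda}8\mathcal E(\rho)-Ce(r).
\]
One of the radii $r=4^kr_1$ has $e(r)\ls\mathcal E(\rho)/\log(\rho/r_1)$. So the right side is at least $\frac{3\lambda}4\mathcal E(\rho)$ if $\rho_0$ is large, and (i) follows.

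For (ii), test the equation with $v_r$ and use (i) on $B_r$. This gives $\mathcal E(r)\le Ce(r)$ for $\rho_0\le r\le\rho/4$, that is, $\mathcal E(r)\le\frac C{C+1}\mathcal E(4r)$. Iterate up to the radius $r'/4$, and then use $\mathcal E(r'/4)\le Ce(r'/4)$.
\end{proof}

\subsection{The dual problem}\label{sec:dual}
Let $T_J$ be the nearest point projection of $\R$ onto an interval $J$. For small $\delta>0$ define
\[
f(t)=\int_0^t\psi''(T_{[-\delta,\delta]}t')\,dt',\qquad g=f^{-1}.
\]
These functions are odd, and $f=\psi'$ on $[-\delta,\delta]$. Since $\psi$ is even and $C^4$,
\begin{equation}\label{eq:g}
|f'(t)-1|\ls\min\{t^2,\delta^2\},\qquad|g'(t)-1|\le\delta,\qquad|g(t)-t|+|\psi'(t)-t|\ls|t|^3 .
\end{equation}
Here and in the rest of this section, constants are independent of $\delta$.

For a finite domain $\Om$, let $X$ be the space of finitely supported $\zeta:\Ce\to\R$ such that $\nabla\zeta=0$ outside $\Bd^\Om$. Such functions are constant on the cells touching any one component of $\La\setminus\Om$. The space $X$ contains all functions supported in $\Ce^\Om$, and contains no others if $\Om$ has no holes.

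Given $\nu$ supported in $\Ce^\Om$, the \emph{dual problem} is to find $\vp\in X$ with
\begin{equation}\label{eq:dual}
\sum_bg(\nabla\vp_b)\nabla\zeta_b=\sum_x\nu(x)\zeta(x)\qquad\text{for all }\zeta\in X .
\end{equation}
By uniform monotonicity it has a unique solution, which depends continuously on $\nu$. This solution satisfies $\curl g(\nabla\vp)=\nu$ on $\Ce^\Om$. We write
\[
M=\|\nu\|_1,\qquad I_\nu(x)=\sum_{x'\in\Ce}\frac{|\nu(x')|}{1+|x-x'|}.
\]
Testing with $T_J\vp-T_J0$ gives, for every bounded interval $J$,
\begin{equation}\label{eq:trunc}
\|\nabla T_J\vp\|_2^2\le2M|J| .
\end{equation}

\subsection{Linear estimates on the dual lattice}
In the rest of this section, discs have a common centre $o$ and radii at least $r_*$, a large universal constant. We write
\[
\av{w}_r=r^{-1}\|w\|_{\ell^2(B_r)},\qquad \mathcal L_aw=\curl(a\nabla w),
\]
where $a_b=a_{-b}$ and $|a_b-1|\le\delta\le\frac12$. We use the following standard facts; see for example \cite{De} for the first three.
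\begin{itemize}
\item[(P)] If $w$ vanishes on at least half of the cells of $B_r$, then $\|w\|_{\ell^2(B_r)}\ls\|\nabla w\|_{\ell^1(B_{2r})}$, and $\|w\|_{\ell^q(B_r)}\le C_qr^{2/q}\|\nabla w\|_{\ell^2(B_{2r})}$ for $2\le q<\infty$.
\item[(C)] If $w\mathcal L_aw\le0$ in $B_r$, then $\|\nabla w\|_{\ell^2(B_{3r/4})}\ls\av w_r$.
\item[(M)] If $w\ge0$ and $\Delta w\ge0$ in $B_r$, then $\max_{B_{r/2}}w\ls\av w_r$.
\item[(H)] If $\Delta h=0$ in $B_r$, there is an affine function $l$, of slope at most $C\av h_r/r$, such that $|h-l|(x)\ls\av h_r(1+|x-o|)^2/r^2$ on $B_{r/2}$.
\end{itemize}
To see (H), note that differences of $h$ along $a_1$ and $a_2$ are harmonic. So (C) and (M) bound the first and second differences of $h$ on the cells of one orientation. At the other cells, both $h$ and $l$ equal their averages over the three neighbours.

The neighbours of a cell $x$ are either the points $x+e_i$ or the points $x-e_i$, $i=1,2,3$, where $|e_i|=1/\sqrt3$, $\sum e_i=0$ and $\sum e_i\otimes e_i=\frac12{\rm Id}$. Hence $\Delta$ agrees with one quarter of the continuum Laplacian up to an error controlled by third derivatives. In particular, harmonic polynomials of degree two are discrete harmonic.

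The next lemma is the truncation argument of \cite{BG}.

\begin{lemma}\label{lem:trunc}
Suppose that $w:\Ce\to\R$ satisfies \eqref{eq:trunc} in place of $\vp$, and let $c_0$ be a median of $w$ on $B_r$. Then
\[
\av{w-c_0}_r+r^{-1}\|\nabla w\|_{\ell^1(B_{r/2})}\ls M .
\]
\end{lemma}

\begin{proof}
Apply (P) with $q=6$ to $T_Jw-c_0$, for $J=[c_0,c_0+t]$ and for $J=[c_0-t,c_0]$. It shows that at most $Cr^2(M/t)^3$ cells of $B_r$ have $|w-c_0|\ge t$. Integrating in $t$ gives the first bound.

Consequently, at most $Cr^2(M/t)^3+CMt/k^2$ bonds of $B_{r/2}$ have $|\nabla w|>k$. With $t=(rMk)^{1/2}$, this number is $Cr^{1/2}(M/k)^{3/2}$. Integrating in $k$, and using the trivial count for $k\le M/r$, gives the second bound.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $M'=\|\nu\|_{\ell^1(B_r)}$.

(i) If $\mathcal L_aw=\nu$ in $B_r$, there is a function $h$, harmonic in $B_{r/2}$, such that
\[
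\av{w-h}_{r/2}\ls\delta\av w_r+M' .
\]
Moreover $\|\nabla w\|_{\ell^1(B_{r/2})}\ls r(\av w_r+M')$.

(ii) Let $V\subset\Ce$. Suppose that $w\ge0$, that $w=0$ outside $V$, and that $\mathcal L_aw\le|\nu|$ in $V\cap B_r$. Then there is $h\ge0$, harmonic in $V\cap B_{r/2}$ and zero outside $V$, such that
\[
\av{(w-h)_+}_{r/2}\ls\delta\av w_r+M',\qquad\max_{B_{r/4}}h\ls\av w_r .
\]
\end{lemma}

\begin{proof}
(i) Let $w_0$ solve $\mathcal L_aw_0=\nu$ in $B_r$ and vanish elsewhere. It satisfies \eqref{eq:trunc} with $M'$ in place of $M$, and has median $0$ on $B_{2r}$. By Lemma~\ref{lem:trunc}, $\av{w_0}_r+r^{-1}\|\nabla w_0\|_{\ell^1(B_r)}\ls M'$. By (C), the function $w_1=w-w_0$ satisfies $\|\nabla w_1\|_{\ell^2(B_{3r/4})}\ls\av w_r+M'$. This gives the $\ell^1$ bound.

Let $h$ be harmonic in $B_{r/2}$ and equal to $w_1$ elsewhere, and put $\zeta=w_1-h$. Then
\begin{equation}\label{eq:compare}
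\|\nabla\zeta\|_2^2\le\sum_b(1-a_b)\nabla w_{1,b}\nabla\zeta_b\le\delta\|\nabla w_1\|_{\ell^2(B_{3r/4})}\|\nabla\zeta\|_2 .
\end{equation}
By (P), $\av\zeta_{r/2}\ls\|\nabla\zeta\|_2$. Since $w-h=w_0+\zeta$, (i) follows.

(ii) Let $w_0\ge0$ solve $\mathcal L_aw_0=|\nu|$ in $V\cap B_r$ and vanish elsewhere, so that again $\av{w_0}_r\ls M'$. The function $w_1=(w-w_0)_+\le w$ satisfies $\mathcal L_aw_1\le0$ in $B_r$. Hence $\|\nabla w_1\|_{\ell^2(B_{3r/4})}\ls\av w_r$.

Let $h\geq0$ be harmonic in $V\cap B_{r/2}$ and equal to $w_1$ elsewhere. Then \eqref{eq:compare} holds with $\zeta=(w_1-h)_+$. Since $(w-h)_+\le w_0+\zeta$, we obtain the first bound. Also $\|\nabla(w_1-h)\|_2\le\|\nabla w_1\|_{\ell^2(B_{3r/4})}$, so $\av h_{r/2}\ls\av w_r$. As $h$ is subharmonic in $B_{r/2}$, (M) gives the second bound.
\end{proof}

\subsection{The interior potential estimate}
We first need exact solutions to play the part of affine functions. Let $\tau(x)=-\frac12$ if the neighbours of $x$ are the points $x+e_i$, and $\tau(x)=\frac12$ otherwise. For $q\in\R^2$, define $\kappa(q)$ by $\sum_ig(q\cdot e_i+\kappa(q))=0$, and put
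\[
\ell_q(x)=q\cdot x+\kappa(q)\tau(x).
\]
Since $g$ is odd, $\curl g(\nabla\ell_q)=0$ at every cell. Since $g$ is increasing, $\kappa(0)=0$ and $|\kappa(q)-\kappa(q')|\le|q-q'|$.

\begin{proposition}\label{prop:int}
There are universal constants $\theta,\delta_0\in(0,\frac18]$ such that the following holds whenever $g$ is odd and $|g'-1|\le\delta\le\delta_0$. Suppose that $\curl g(\nabla\vp)=\nu$ in $B_r(o)$.

(i) Let $r_k=\theta^kr\geq r_*$ for $0\le k\le n$, and let $M_k=r_k^{-1}\|\nu\|_{\ell^1(B_{r_k})}$. There are functions $\ell^k=\ell_{q_k}+c_k$ such that $E_k:=r_k^{-1}\av{\vp-\ell^k}_{r_k}$ satisfies
\[
\max_{k\le n}|q_k|+\sum_{k\le n}E_k\ls r^{-1}\inf_{c_0\in\R}\av{\vp-c_0}_r+\sum_{k<n}M_k .
\]

(ii) If $o$ is the midpoint of the bond $b$, then
\[
|\nabla\vp_b|\ls I_{\nu1_{B_r}}(b)+r^{-1}\inf_{c_0\in\R}\av{\vp-c_0}_r .
\]
\end{proposition}

\begin{proof}
Let $\ell^0$ be the optimal constant. Given $\ell^k$, the function $w=\vp-\ell^k$ solves $\mathcal L_aw=\nu$ with $a=\int_0^1g'(\nabla\ell^k+t\nabla w)\,dt$. Take $h$ from Lemma~\ref{lem:approx}(i) on $B_{r_k}$, and take $l(x)=q\cdot x+c'$ from (H) on $B_{r_k/2}$. Then $|q|\ls E_k+M_k$.

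Set $q_{k+1}=q_k+q$ and $c_{k+1}=c_k+c'$. We have
\[
\vp-\ell^{k+1}=(w-h)+(h-l)-\big(\kappa(q_{k+1})-\kappa(q_k)\big)\tau,
\]
and therefore
\[
E_{k+1}\le C\theta^{-2}(\delta E_k+M_k)+C(\theta+r_*^{-1})(E_k+M_k).
\]
Choose $\theta$ small and $r_*$ large, and then $\delta_0$ small, so that $E_{k+1}\le\frac12E_k+CM_k$. Summing over $k$ gives (i).

For (ii), take $n$ maximal. Then $r_n\ls1$, so $|\nabla\vp_b|\ls|q_n|+E_n$. Finally, $\sum_kM_k\ls I_{\nu1_{B_r}}(b)$.
\end{proof}

As a first application we recover the decay of the core, which is known from \cite{EOS}:
\begin{equation}\label{eq:decay}
|\alpha^*_b|\ls(1+|b|)^{-1}.
\end{equation}
Indeed, let $\vp^*$ be the stream function of $\psi'(\alpha^*)$, and fix one small $\delta$. Then $g(\nabla\vp^*)=\alpha^*$ on all but finitely many bonds, so $\curl g(\nabla\vp^*)$ has finite support. For fixed $b$ and large $r$, (P) gives $\inf_{c_0}\av{\vp^*-c_0}_r\ls(\log r)^{1/2}$. Letting $r\to\infty$ in Proposition~\ref{prop:int}(ii) proves \eqref{eq:decay}.

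\section{Proof for convex domains}\label{sec:convex}

Convexity is used only through Proposition~\ref{prop:convex}. The other arguments of this section apply to every domain, and will be reused in \S\ref{sec:nonconvex}.

\subsection{The potential estimate up to the boundary}

\begin{proposition}\label{prop:convex}
Let $\Om$ be finite and convex, and let $\vp$ solve \eqref{eq:dual}. After decreasing $\delta_0$ if necessary, we have for $\delta\le\delta_0$ that
\[
|\nabla\vp_b|\ls I_\nu(b)\qquad\text{for all }b\in\Bd^\Om .
\]
\end{proposition}

\begin{proof}
Let $o\in\La\setminus\Om$ be nearest to $b$. Choose a unit vector $\mathbf n$ such that $p(x):=(x-o)\cdot\mathbf n$ is positive on $\conv(\Om)$. Put $V=\{x\in\Ce:p(x)>0\}\supset\Ce^\Om$ and $P=p+1$. For $t\ge0$ define the exact solution $\ell^t=t(p+2)+\kappa(t\mathbf n)\tau$. It satisfies
\begin{equation}\label{eq:mono}
\ell^0=0,\qquad\ell^{t'}-\ell^t\ge(t'-t)P\quad\text{for }t'\ge t .
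\end{equation}

{\it A subsolution.} Let $w^t=(\vp-\ell^t)_+1_V$, and let $a$ be the coefficient obtained by linearising $g$ between $\nabla\ell^t$ and $\nabla\vp$. Recall that $\vp=0$ outside $\Ce^\Om$, and note that $\ell^t\ge0$ where $P\ge0$. So if $w^t(x)>0$, then $x\in\Ce^\Om$, and $w^t\ge\vp-\ell^t$ at the neighbours of $x$. This gives $\mathcal L_aw^t(x)\le\nu(x)$. If $w^t(x)=0$, then $\mathcal L_aw^t(x)\le0$. Thus Lemma~\ref{lem:approx}(ii) applies to $w^t$ on every disc $B_r(o)$, and gives a function $h$.

{\it A barrier.} Let $p^\perp$ be the component of $x-o$ orthogonal to $\mathbf n$. The polynomial $(p^\perp)^2-P^2+rP$ is discrete harmonic, and is at least $(p^\perp)^2+P^2$ where $0\le P\le r/2$. On the outer boundary of $V\cap B_{r/8}$ it is therefore non--negative, and it is at least $r^2/64$ at those boundary cells which lie in $V$. By the maximum principle,
\begin{equation}\label{eq:barrier}
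h\le C_0\,r^{-1}\av{w^t}_r\big(P+|x-o|^2/r\big)\qquad\text{on }V\cap B_{r/8}.
\end{equation}

{\it Iteration.} Let $r_k=\vartheta^kr_0\ge r_*$ for $k\le n$, where $\vartheta\le\frac18$, and define $M_k$ as in Proposition~\ref{prop:int}. Set
\[
t_0=0,\qquad E_k=r_k^{-1}\av{w^{t_k}}_{r_k},\qquad t_{k+1}=t_k+C_0E_k .
\]
By \eqref{eq:mono} and \eqref{eq:barrier}, on $V\cap B_{r_{k+1}}$ we have
\[
w^{t_{k+1}}\le(w^{t_k}-C_0E_kP)_+\le(w^{t_k}-h)_++C_0E_k|x-o|^2/r_k .
\]
Hence $E_{k+1}\le C\vartheta^{-2}(\delta E_k+M_k)+C\vartheta E_k$. Choosing $\vartheta$ and then $\delta_0$ small gives $E_{k+1}\le\frac12E_k+CM_k$. It follows that
\[
r_n^{-1}\av{\vp_+}_{r_n}\ls E_n+t_n\ls E_0+\sum_{k<n}M_k .
\]

Fix $r_n=r:=2d(b)+2r_*$ and let $n\to\infty$. Then $E_0\to0$, because $\vp$ has finite support. Applying the same argument to $-\vp$, we obtain
\[
r^{-1}\av\vp_r\ls\sum_x\frac{|\nu(x)|}{r+|x-o|}\ls I_\nu(b).
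\]
If $d(b)\le2r_*$, this is the required bound. Otherwise apply Proposition~\ref{prop:int}(ii) on $B_{d(b)/2}(b)\subset B_r(o)$.
\end{proof}

\subsection{A convex energy}\label{sec:energy}
Let $\Om$ be finite, and let $\D$ satisfy the hypothesis of Theorem~\ref{th:main}. Fix a small $\delta\le\delta_0$ with $2\delta\|\psi'''\|_\infty\le\lambda/4$. Then fix $R\ge\rho_0$ such that $|\alpha^*_b|\le\delta/2$ for $|b|>R$. Constants may now depend on $\delta$ and $R$, and $\eps_0$ will be reduced finitely many times.

Put $\rho=1/(4\eps)$. Since $L,S\ge1/\eps$, the discs $B_\rho(x_j)$ are disjoint. On $B_\rho(x_j)$ we have $d\ge3S/4$ and $j(b)=j$.

Let $Q$ be the set of bonds in $\bigcup_jB_R(x_j)$. Let $J_b$ be the closed interval of length $2\delta$ centred at $\ab_b$ if $b\in Q$, and at $0$ otherwise. Define $\Psi_b\in C^2(\R)$ by
\[
\Psi_b=\psi\ \text{ on }J_b,\qquad\Psi_b''=\psi''\circ T_{J_b}.
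\]
Then $\Psi_b'=f$ for $b\notin Q$. Moreover,
\begin{equation}\label{eq:inside}
|t-\ab_b|\le\delta/2\quad\text{implies}\quad t\in J_b .
\end{equation}
For all $t$, we have $|\Psi_b''(t)-\psi''(\alpha^j_b)|\le\lambda/4$ on $B_\rho(x_j)$, and $\Psi_b''(t)\ge\lambda/2$ outside these discs. Lemma~\ref{lem:core}(i) therefore gives
\begin{equation}\label{eq:convex}
\sum_{b\in\Bd^\Om}\Psi_b''(t_b)|Dv_b|^2\ge\tfrac\lambda2\|Dv\|_2^2\qquad\text{for all $v$ and all }(t_b).
\end{equation}
So among the 1--forms $\ah^\D+Dv$, the energy $\sum_b\Psi_b(\alpha_b)$ has exactly one critical point. We call it $\alpha$.

Extend the stress $\sigma_b=\Psi_b'(\alpha_b)$ by zero to $\Bd$. It has a stream function $\vp\in X$. By \eqref{eq:parts},
\begin{equation}\label{eq:burgers}
\sum_{b\in\Bd^\Om}\alpha_b\nabla\zeta_b=\sum_js_j\zeta(x_j)\qquad\text{for all }\zeta\in X .
\end{equation}
The 1--form $F=\alpha-g(\sigma)$ is supported in $Q$. Hence $\vp$ solves \eqref{eq:dual} with $\nu=\mu-\curl F$.

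Put $m=\max_Q|\alpha-\ab|$. The source $\nu$ is supported in the discs $B_{R+1}(x_j)$, and has mass at most $C(1+m)$ in each of them. Since $|x_i-x_{j(b)}|\le2|b-x_i|$ for all $i$,
\begin{equation}\label{eq:I}
M\ls(1+m)N,\qquad I_\nu(b)\ls(1+m)\big((1+|b-x_{j(b)}|)^{-1}+\Phi\big).
\end{equation}
If $\Om$ is convex, Proposition~\ref{prop:convex} now shows that every bond satisfies
\begin{equation}\label{eq:far}
|\sigma_b|\ls(1+m)\big((1+|b-x_{j(b)}|)^{-1}+\eps\big).
\end{equation}

\subsection{Analysis of the cores}

\begin{lemma}\label{lem:cores}
Suppose that \eqref{eq:far} holds on $\bigcup_jB_\rho(x_j)$, and that $\eps_0$ is small. Then $m\le1$, and $|\alpha_b-\ab_b|\ls\eps$ on every bond where \eqref{eq:far} holds.
\end{lemma}

\begin{proof}
Fix $j$, and measure distances from $x_j$. On $B_\rho$ we can write $\alpha-\alpha^j=Dv$. By \eqref{eq:inside}, $\Psi_b'(\alpha^j_b)=\psi'(\alpha^j_b)$ there. Subtracting the equations for $\alpha$ and $\alpha^j$ shows that Lemma~\ref{lem:core}(ii) applies to $v$, with
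\[
A_b=\int_0^1\Psi_b''(\alpha^j_b+tDv_b)\,dt .
\]

{\it A first bound.} Outside $Q$ we have $|\alpha_b|\le2|\sigma_b|$. So \eqref{eq:far} and \eqref{eq:decay} give
\begin{equation}\label{eq:rough}
|\sigma_b|+|\alpha_b|+|\alpha^j_b|\ls(1+m)(1+|b|)^{-1}\qquad\text{on }B_\rho .
\end{equation}
Thus $\|Dv\|_{\ell^2(B_\rho\setminus B_{\rho/4})}\ls1+m$, and Lemma~\ref{lem:core}(ii) gives $\max_{B_R}|Dv|\ls\rho^{-\gamma}(1+m)$. Taking the maximum over $j$, we find that $m\le1$ if $\eps_0$ is small.

{\it The sharp bound.} By \eqref{eq:rough} and \eqref{eq:g}, we now have $|A_b-1|\ls(1+|b|)^{-2}$. Put $m'=\max_{B_\rho}|Dv|$. Let $\chi$ be the difference between $\vp$ and the stream function of $\psi'(\alpha^j)$. Then $\nabla\chi=ADv$ on $B_\rho$, so on $B_{\rho-1}$,
\[
-\Delta\chi=\curl\big((A-1)Dv\big),\qquad|\Delta\chi(x)|\ls m'(1+|x|)^{-2}.
\]
By \eqref{eq:rough}, there is a constant $c_0$ with $|\chi(x)-c_0|\ls\log\frac{2\rho}{1+|x|}$ on $B_{3\rho/4}$. The mean square of this bound is $O(1)$.

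For $b\in B_{\rho/2}$, apply Proposition~\ref{prop:int}(ii) to $\chi$ on $B_{\rho/4}(b)$, with $g$ equal to the identity, and use $Dv=\nabla\chi+(1-A)Dv$. For the other bonds of $B_\rho$, use \eqref{eq:rough}. The result is
\begin{equation}\label{eq:better}
|Dv_b|\le C\eps+Cm'\,\frac{\log(2+|b|)}{1+|b|}\qquad\text{on }B_\rho .
\end{equation}
Fix $R_1\ge\rho_0$ such that the last term is at most $m'/2$ outside $B_{R_1}$. For $4R_1\le r'\le\rho$, Lemma~\ref{lem:core}(ii) and \eqref{eq:better} give
\[
\max_{B_{R_1}}|Dv|\le C(R_1/r')^\gamma\big(r'\eps+m'\log r'\big).
\]
Fix $r'$ so large that the coefficient of $m'$ is at most $\frac12$, and take $\eps_0$ so small that $\rho\ge r'$. Then $m'\le C\eps+m'/2$, so $m'\ls\eps$.

Finally, on a bond outside all the discs $B_\rho(x_j)$, \eqref{eq:far} and \eqref{eq:decay} give $|\alpha_b|+|\ab_b|\ls\eps$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:main}, convex case}\label{sec:conclusion}

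\subsubsection{Finite domains}
By Lemma~\ref{lem:cores}, $\|\alpha-\ab\|_\infty\le C\eps$. Put $\eta_0=\delta/2$ and require $C\eps_0\le\eta_0$. By \eqref{eq:inside}, the first two derivatives of $\Psi_b$ and $\psi$ agree at $\alpha_b$. So $\alpha$ is an equilibrium, and it is strongly stable with constant $\lambda/2$ by \eqref{eq:convex}.

Any other equilibrium $\ah^\D+Dv$ within $\eta_0$ of $\ab$ is also a critical point of the convex energy, and hence equals $\alpha$. This proves (2) and (3).

\subsubsection{Infinite domains and configurations}
Let $\D_n$ consist of the first $\min\{n,N\}$ dislocations. Let $\Om_n=\Om\cap B_{R_n}(0)$, where $R_n\to\infty$ so fast that the distance from $\D_n$ to $\La\setminus\Om_n$ is at least $\min\{S,n\}$. The domain $\Om_n$ is convex if $\Om$ is, and has no holes if $\Om$ has none. The corresponding parameters satisfy $\limsup\eps_n\le\eps$. So, after halving $\eps_0$, the finite case applies for large $n$.

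The resulting strains are uniformly bounded, and a subsequence converges on every bond to a 1--form $\alpha$. The estimate in (2) and the identity $\curl\alpha=\mu$ pass to the limit. So do the equilibrium equation and the stability inequality, for each $v\in\Wz(\Om)$. The circulation of $\alpha$ around every closed path in $\Om$ is an integer, so $\alpha$ is a strain of some displacement $z$. If $N<\infty$, then $\alpha-\ah^\D$ has zero circulations and is a gradient.

\subsubsection{Location of the cores}
A bond length 1--form of $z$ has the form $\alpha-k$, with $k$ integer--valued. Outside $Q$ we have $|\alpha|\le\delta$, so $k=0$ there. On $Q$, the form $\ab$ takes values in a fixed finite set. Hence, if $\eps_0$ is small, $|\alpha_b-k_b|\le\frac12$ implies $|\ab_b-k_b|\le\frac12$.

It follows that $\alpha^j-k1_{B_R(x_j)}$ is a bond length 1--form of $s_j(\hat y+u)\circ G_j$. Its curl is supported in $G_j^{-1}\mathcal A$ and has sum $s_j$. These curls add up to $\curl(\alpha-k)$, and the sets $G_j^{-1}\mathcal A$ are disjoint for small $\eps_0$. This proves (1). \qed

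\section{Proof for non--convex domains}\label{sec:nonconvex}

In \S\S\ref{sec:arb}--\ref{sec:noholes}, $\Om$ is finite and $\vp$ solves \eqref{eq:dual}. We assume that $\nu$ is supported in $\{d\ge s\}$, where $s$ exceeds a large constant.

\subsection{Arbitrary domains}\label{sec:arb}
Combining \eqref{eq:trunc}, Lemma~\ref{lem:trunc} and Proposition~\ref{prop:int}(ii) on $B_{d(b)/2}(b)$ gives
\begin{equation}\label{eq:bulk}
|\nabla\vp_b|\ls I_\nu(b)+M/d(b)\qquad\text{if }d(b)\ge2r_* .
\end{equation}
Near the boundary we use the following length--area estimate.

\begin{lemma}\label{lem:cross}
Let $\xi\in\La$, $r\ge1$ and $r'\ge32r$, and suppose that $\nu=0$ in $B_{r'}(\xi)$. Then
\[
|\vp(x)-\vp(x')|\ls M/\log(r'/r)\qquad\text{for all cells }x,x'\in B_r(\xi).
\]
\end{lemma}

\begin{proof}
Suppose that $t:=\vp(x)-\vp(x')>0$. Let $U$ be the connected component of $\{\vp\ge\vp(x)\}$ which contains $x$. If $U\subset B_{r'}(\xi)$, then $1_U\in X$, since $\nabla\vp=0$ outside $\Bd^\Om$. With $\zeta=1_U$, the left side of \eqref{eq:dual} is then positive and the right side is zero, which is impossible.

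So there is a path of cells from $x$, leaving $B_{r'}(\xi)$, on which $\vp\ge\vp(x)$. In the same way, there is such a path from $x'$ on which $\vp\le\vp(x')$.

Let $\Gamma_k$ be the cycle in $\Ce$ dual to the bonds joining the sites at graph distances $k$ and $k+1$ from $\xi$. These cycles have no common edges, and $\Gamma_k$ has length $6(2k+1)$. For $4r\le k\le r'/2$, both paths meet $\Gamma_k$. So with $J=[\vp(x'),\vp(x)]$, the sum of $|\nabla T_J\vp|^2$ along $\Gamma_k$ is at least $ct^2/k$. Summing over $k$ and using \eqref{eq:trunc} gives $t^2\log(r'/r)\ls Mt$.
\end{proof}

Taking $\xi$ to be an endpoint of $b$, with $r=1$ and $r'=s/4$, we obtain
\begin{equation}\label{eq:log}
|\nabla\vp_b|\ls M/\log s\qquad\text{if }d(b)\le s/2 .
\end{equation}

\subsection{Domains without holes}\label{sec:noholes}
We use the discrete Beurling estimate \cite{K,LL}, in the following form due to Lawler and Limic. Consider a mean--zero random walk with bounded steps which generate a planar lattice, started at the origin. Let $K$ be a subset of the lattice which meets every annulus $\{kw\le|x|<(k+1)w\}$, $k=0,1,\dots$, of some fixed width $w$. Then, for $1\le r'<r$, the probability of leaving $B_{2r}$ before hitting $K\cap(B_r\setminus B_{r'})$ is at most $C_w(r'/r)^{1/2}$.

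Suppose that $\Om$ has no holes and $o\in\La\setminus\Om$. Then $\Ce\setminus\Ce^\Om$ contains an infinite path starting next to $o$. Apply the estimate to this path, with the simple random walk on $\Ce$ started at $x$ and observed at even times, and with $r'$ comparable to $1+|x-o|$. It follows that if $h$ is harmonic in $\Ce^\Om\cap B_r(o)$ and zero outside $\Ce^\Om$, then
\begin{equation}\label{eq:beurling}
|h(x)|\ls\Big(\frac{1+|x-o|}r\Big)^{1/2}\max_{B_{r+1}(o)}|h|\qquad\text{for }x\in B_r(o).
\end{equation}
The exponent $\frac12$ need not survive a small bounded perturbation of the coefficients. To retain it, we use the fact that the nonlinearity is cubic.

\begin{proposition}\label{prop:noholes}
There is $c>0$ such that, if $\Om$ has no holes and $\omega:=M/\sqrt s\le c$, then
\[
|\nabla\vp_b|\ls\omega\,(1+d(b))^{-1/2}\qquad\text{whenever }d(b)\le s/2 .
\]
\end{proposition}

\begin{proof}
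Put $s'=s/100$. Since $\vp=0$ outside $\Ce^\Om$, Lemma~\ref{lem:cross}, centred at a nearest missing site, gives $|\vp|\ls M$ on $\{d\le s'\}$. Define
\[
\Theta=\max\big\{|\vp(x)|\,d(x)^{-1/2}:x\in\Ce,\ d(x)\le s'\big\}.
\]
Proposition~\ref{prop:int}(ii) gives
\begin{equation}\label{eq:Theta}
|\nabla\vp_b|\ls\Theta(1+d(b))^{-1/2}\qquad\text{if }d(b)\le s'/2,
\end{equation}
the bound being trivial for $d(b)\le2r_*$. The bonds with $s'/2\le d(b)\le s/2$ are covered by \eqref{eq:bulk}. So it suffices to prove that $\Theta\ls\omega$.

{\it The nonlinear term.} Let $o\in\La\setminus\Om$ and $r_*\le r\le s'/8$, and centre discs at $o$. On $B_{4r}$ we have $|\vp|\ls\Theta r^{1/2}$, and $\vp\mathcal L_a\vp=0$ with $a=\int_0^1g'(t\nabla\vp)\,dt$. By (C), $\|\nabla\vp\|_{\ell^2(B_{3r})}\ls\Theta r^{1/2}$.

Test \eqref{eq:dual} with $\chi T_{[-t,t]}\vp$, where $\chi$ is a standard cut--off between $B_{r+2}$ and $B_{2r}$. This gives
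\[
\|\nabla T_{[-t,t]}\vp\|^2_{\ell^2(B_{r+1})}\ls\frac tr\|\nabla\vp\|_{\ell^1(B_{3r})}\ls t\,\Theta r^{1/2}.
\]
For $1\le k\le2(r+1)$, take $t=\Theta(k+1)^{1/2}$. The truncation then has no effect on bonds with $d(b)\le k$. So these bonds contribute at most $C\Theta^2(kr)^{1/2}$ to $\|\nabla\vp\|^2_{\ell^2(B_{r+1})}$. Summing over dyadic $k$ and using \eqref{eq:Theta}, we find that
\[
\sum_{b\in B_{r+1}}|\nabla\vp_b|^6\ls\sum_{k\text{ dyadic}}\Theta^4k^{-2}\cdot\Theta^2(kr)^{1/2}\ls\Theta^6r^{1/2}.
\]

Let $h_r$ be harmonic in $\Ce^\Om\cap B_r$ and equal to $\vp$ elsewhere. Testing \eqref{eq:dual} with $\vp-h_r$ and using \eqref{eq:g} gives $\|\nabla(\vp-h_r)\|_2\ls\Theta^3r^{1/4}$. By (P) with $q=16$,
\begin{equation}\label{eq:replace}
\|\vp-h_r\|_\infty\ls\Theta^3r^{3/8}.
\end{equation}

{\it Summation over scales.} Let $d(x)\le s'$. If $d(x)+r_*>s'/8$, then $|\vp(x)|\ls M\ls\omega\,d(x)^{1/2}$. Otherwise, let $o$ be a missing site nearest to $x$. Put $r_k=2^{-k}s'/8$, and let $n$ be maximal with $r_n\ge d(x)+r_*$. Write
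\[
\vp=h_{r_0}+\sum_{k<n}(h_{r_{k+1}}-h_{r_k})+(\vp-h_{r_n}).
\]
Apply \eqref{eq:beurling} to every term but the last, and use \eqref{eq:replace}. This gives
\[
|\vp(x)|\ls M\Big(\frac{d(x)}s\Big)^{1/2}+\Theta^3\sum_{k<n}\Big(\frac{d(x)}{r_k}\Big)^{1/2}r_k^{3/8}+\Theta^3r_n^{3/8}\ls(\omega+\Theta^3)\,d(x)^{1/2}.
\]
Hence $\Theta\le C(\omega+\Theta^3)$.

The same inequality holds for the source $t\nu$, for each $t\in[0,1]$. The corresponding value of $\Theta$ is continuous in $t$ and vanishes at $t=0$. If $\omega$ is small, it can never equal $2C\omega$, so $\Theta\le2C\omega$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:main}, non--convex cases}
Let $\Om$ be finite, and construct $\alpha$, $\sigma$, $\vp$ and $\nu$ as in \S\ref{sec:energy}. We may take $s=S/2$. By \eqref{eq:bulk} and \eqref{eq:I},
\begin{equation}\label{eq:in}
|\sigma_b|\ls(1+m)\big((1+|b-x_{j(b)}|)^{-1}+\Phi+N/S\big)\qquad\text{if }d(b)\ge S/4 .
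\end{equation}
Since $N/S\le\beta$, \eqref{eq:far} holds on these bonds. Lemma~\ref{lem:cores} gives $m\le1$, so that $M\ls N$. It also gives $|\alpha_b-\ab_b|\ls\eps$ for $d(b)\ge S/4$.

If $d(b)\le S/4$, then $|\ab_b|\ls1/S$ and $|\alpha_b|\le2|\sigma_b|$. In any domain, \eqref{eq:log} gives $|\alpha_b|\ls N/\log S$. If $\Om$ has no holes and $N/\sqrt S\le\eps_0$, then Proposition~\ref{prop:noholes} gives
\begin{equation}\label{eq:out}
|\alpha_b|\ls NS^{-1/2}(1+d(b))^{-1/2}\qquad\text{if }d(b)\le S/4 .
\end{equation}
In both cases $\|\alpha-\ab\|_\infty\ls\eps$, and the arguments of \S\ref{sec:conclusion} complete the proof. \qed

\section{Proof of optimality}\label{sec:sharp}

We now prove Theorem~\ref{th:sharp}.

\subsection{Proof of (1)}
Place $N$ positive dislocations, with separation at least $c\sqrt N$, in a disc of radius $C_1cN$, where $C_1$ is universal. For large $N$, a lattice loop of length at most $20C_1cN$ encloses all the sets $G_j^{-1}\mathcal A$. A bond length 1--form with the required cores has circulation $N$ around this loop. Its values lie in $[-\frac12,\frac12]$, so $N\le10C_1cN$. This is false for small $c$. \qed

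\subsection{Proof of (2)}
We use the function $g$ of \S\ref{sec:dual} with a new value of $\delta$, to be chosen at the end. Constants in this proof do not depend on $\delta$, and $\eps_1$ is small in terms of $\delta$.

Let $N\ge2$, and move the origin to a cell $x_i$ which attains the supremum in $\Phi$. One of the two coordinate vectors $e$ satisfies $\sum_{j\ne i}|e\cdot x_j|/|x_j|^2\ge\Phi/2$. Choose the signs so that $s_j\,e\cdot x_j\ge0$, and let $\alpha$ be the corresponding equilibrium.

{\it The dual equation.} Let $\vp$ be the stream function of $\psi'(\alpha)$, and put $F=\alpha-g(\nabla\vp)$. Then $\curl g(\nabla\vp)=\nu:=\mu-\curl F$. If $F_b\neq0$, then $|\alpha_b|>\delta$, and so $|\ab_b|\ge\delta/2\ge\eta$. In that case \eqref{eq:g} and \eqref{eq:decay} give $|F_b|\ls(1+|b-x_{j(b)}|)^{-3}$. Thus $F$ and $\nu$ are supported in the discs $B_{L/32}(x_j)$, and have mass $O(1)$ in each of them.

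For $r\ge L/2$, \eqref{eq:decay} and $1/L\le\eta$ give $\|\nabla\vp\|_{\ell^1(B_{2r})}\ls\eta r^2$. By (P), a median $c_r$ of $\vp$ on $B_r$ satisfies
\begin{equation}\label{eq:osc}
\av{\vp-c_r}_r\ls\eta r .
\end{equation}
Take $r_k=\theta^kr_0$, with $r_n=L/2$ and $n$ so large that $\nu$ and $F$ are supported in $B_{r_0/16}$. Then $\sum_{k\le n}M_k\ls1/L+\Phi\ls\Phi$. Proposition~\ref{prop:int}(i) gives
\begin{equation}\label{eq:sumE}
\max_k|q_k|+\sum_k(E_k+M_k)\ls\eta+\Phi .
\end{equation}

{\it A test function.} Let $\chi$ be smooth, with $\chi=0$ on $[0,\frac18]$ and $\chi=1$ on $[\frac14,\infty)$. Put
\[
Z_r(x)=\chi(|x|/r)\frac{e\cdot x}{|x|^2},\qquad\zeta_k=Z_{r_{k+1}}-Z_{r_k},\qquad\zeta=\sum_{k<n}\zeta_k=Z_{r_n}-Z_{r_0}.
\]
By the choice of signs,
\[
\sum_x\nu\zeta=\sum_js_j\zeta(x_j)-\sum_bF_b\nabla\zeta_b\ge\frac\Phi2-C\sum_{j\ne i}|x_j|^{-2}\ge\frac\Phi2-C\eta\Phi .
\]
On the other hand, with $\tilde g(t)=g(t)-t$,
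\[
\sum_x\nu\zeta=-\sum_x(\vp-\vp(0))\Delta\zeta+\sum_{k<n}\sum_b\tilde g(\nabla\vp_b)\nabla\zeta_{k,b}=:{\rm T}_1+{\rm T}_2 .
\]

{\it The term ${\rm T}_1$.} Taylor expansion gives
\[
\Delta\zeta(x)=r_n^{-3}Y(x/r_n)-r_0^{-3}Y(x/r_0)+O\big(|x|^{-4}1_{\{|x|\ge L/32\}}\big),
\]
where $Y$ is a fixed smooth odd function supported in $B_{1/4}$. Since $\psi'$ is bounded, $|\vp(x)-\vp(0)|\ls|x|$, and the remainder contributes $O(1/L)$.

In the other two terms, with $r=r_0$ or $r=r_n$, write $\vp-\vp(0)=(\vp-c_r)+(c_r-\vp(0))$. The first part contributes $O(\eta)$, by \eqref{eq:osc}. The second contributes $O(1/r)$, because $|c_r-\vp(0)|\ls r$ and $\sum_xY(x/r)=O(r)$. Hence $|{\rm T}_1|\ls\eta$.

{\it The term ${\rm T}_2$.} The function $\tilde g$ is $\delta$--Lipschitz. Also $|\nabla\zeta_k|\ls r_k^{-2}1_{B_{r_k/2}}$, and Lemma~\ref{lem:approx}(i) gives
\[
\|\nabla(\vp-\ell^k)\|_{\ell^1(B_{r_k/2})}\ls r_k^2(E_k+M_k).
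\]
So replacing $\vp$ by $\ell^k$ in the $k$th term changes that term by $O(\delta(E_k+M_k))$.

The 1--form $\tilde g(\nabla\ell^k)$ is invariant under the translations of $\La$. Its curl is therefore a multiple of $\tau$, of size $O(\delta|q_k|)$. Since $\zeta_k$ has integral zero and second derivatives $O(r_k^{-3})$, the midpoint rule on each of the two sublattices of $\Ce$ gives $\sum_x\tau\zeta_k=O(1/r_k)$. By \eqref{eq:parts} and \eqref{eq:sumE}, $|{\rm T}_2|\ls\delta(\eta+\Phi)$.

{\it Conclusion.} We have shown that $\Phi/2\le C\eta+C(\delta+\eta)\Phi$. Choosing $\delta$ and then $\eps_1$ small gives $\Phi\ls\eta$. \qed

\subsection{Proof of (3)}
In the two remaining proofs we move the origin to a site of $\La$, and use the notation of \S\ref{sec:energy}. We place $N$ positive dislocations in a disc of radius $T/2$, with $L\ge cT/\sqrt N$. Then $\Phi\ls N/T$, and Theorem~\ref{th:main} applies if $\eps_1$ is small.

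Let $\Om$ consist of the sites of $B_{4T}(0)$ which are not on the closed negative horizontal axis. Centre the disc of dislocations at $(2T,0)$. Put
\[
\omega=N/\sqrt T,\qquad\eta=\max\{|\alpha_b|:d(b)\le T/4\},
\]
and note that $1/T\le\omega^2$.

We test with a weight function of the kind used in fracture mechanics \cite{Bu}. In polar coordinates $(r,\phi)$ with $|\phi|<\pi$, let
\[
W=\Big(r^{-1/2}-\frac{r^{1/2}}{4T}\Big)\cos\frac\phi2 .
\]
This function is harmonic off the slit, and vanishes on the slit and on the circle $r=4T$. Let $\zeta=W$ on $\Ce^\Om$ and $\zeta=0$ elsewhere. Then $\zeta(x_j)\gtrsim T^{-1/2}$ and $|\nabla\zeta_b|\ls(1+|b|)^{-3/2}$. At cells of $\Ce^\Om$ with a neighbour outside $\Ce^\Om$, we have $|\Delta\zeta(x)|\ls(1+|x|)^{-3/2}$. At the other cells of $\Ce^\Om$, we have $|\Delta\zeta(x)|\ls(1+|x|)^{-7/2}$.

By \eqref{eq:burgers} and \eqref{eq:g},
\begin{equation}\label{eq:slit}
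\omega\ls\sum_{x\in\Ce^\Om}|\vp(x)||\Delta\zeta(x)|+\sum_{b\in\Bd^\Om}|\alpha_b|^3(1+|b|)^{-3/2}.
\end{equation}
If $d(x)\le T/8$, then $|\vp(x)|\ls\eta\,d(x)\le\eta|x|$. The cells next to the boundary therefore contribute $O(\eta)$ to the first sum, since they lie along the slit and the circle. The other cells with $d\le T/8$ contribute at most $C\eta\sum_x(1+|x|)^{-5/2}\ls\eta$. By Lemma~\ref{lem:trunc} on $B_{8T}(0)$, the remaining cells contribute $O(NT^{-3/2})=O(\omega^3)$.

By \eqref{eq:out}, the bonds with $d(b)\le S/4$ contribute to the second sum at most
\[
C\omega^3\sum_{b\in\Bd^\Om}(1+d(b))^{-3/2}(1+|b|)^{-3/2}\ls\omega^3 .
\]
By \eqref{eq:in}, the other bonds contribute at most $CT^{-3/2}(N+N^3/T)\ls\omega^3$.

Thus \eqref{eq:slit} gives $\omega\ls\eta+\omega^3$, and so $\eta\gtrsim\omega$ for small $\eps_1$. Since $|\ab_b|\ls1/T\le\omega^2$ when $d(b)\le T/4$, the claim follows. \qed

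\subsection{Proof of (4)}
Let $\Om$ consist of the sites in the disc $\{|\xi|\le2T\}$, in the ring $\{3T\le|\xi|\le6T\}$, and in the corridor $[-3T,-2T]\times\{0\}$. Then remove all sites of $[3T,6T]\times\{0\}$ except $\xi_0=(4T,0)$. The complement of $\Om$ has two components, a hole $H$ and an infinite component $O$. Centre the disc of dislocations at the origin.

The stream function $\vp$ vanishes on the set $U_0$ of cells touching $O$, and takes a constant value $\vp_H$ on the cells touching $H$. Let $U_1$ be the set of cells which touch $H$ or lie in $B_{5T/2}(0)$. Let $\mathcal R$ be the set of bonds of $\Bd^\Om$ which do not lie between two cells of $U_1$. Define
\[
\zeta=\frac{\dist(\cdot,U_0)}{\dist(\cdot,U_0)+\dist(\cdot,U_1)}\in X .
\]
On the ring, the denominator is at least $c(1+|x-\xi_0|)$. Hence $\|\nabla\zeta\|_2^2\ls\log T$. Also $\nabla\zeta$ is supported in $\mathcal R$, so \eqref{eq:burgers} gives
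\[
N^2\ls\log T\sum_{b\in\mathcal R}\alpha_b^2 .
\]

Next apply \eqref{eq:burgers} to the function equal to $\vp_H$ on $U_1$ and to $\vp$ elsewhere. Its gradient is $\sigma1_{\mathcal R}$. Since $\sigma=f(\alpha)$ on $\mathcal R$,
\[
N\vp_H=\sum_{b\in\mathcal R}\alpha_b\sigma_b\ge\frac12\sum_{b\in\mathcal R}\alpha_b^2 .
\]
The two inequalities give $\vp_H\gtrsim N/\log T$.

The cell directly above $\xi_0$ has one neighbour touching $H$ and one touching $O$. So one of its bonds has $|\sigma_b|\ge\vp_H/2$. On that bond $|\ab_b|\ls1/T$, and hence $|\alpha_b-\ab_b|\gtrsim N/\log T$ for small $\eps_1$. \qed

\begin{thebibliography}{99}

\bibitem{ADGP}
R.~Alicandro, L.~De~Luca, A.~Garroni and M.~Ponsiglione.
Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach.
{\em Arch. Ration. Mech. Anal.}, 214:269--330, 2014.

\bibitem{AO}
M.~P. Ariza and M.~Ortiz.
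Discrete crystal elasticity and discrete dislocations in crystals.
{\em Arch. Ration. Mech. Anal.}, 178:149--226, 2005.

\bibitem{BG}
L.~Boccardo and T.~Gallou\"et.
Non-linear elliptic and parabolic equations involving measure data.
{\em J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{BBO}
J.~Braun, M.~Buze and C.~Ortner.
The effect of crystal symmetries on the locality of screw dislocation cores.
{\em SIAM J. Math. Anal.}, 51:1108--1136, 2019.

\bibitem{Bu}
H.~F. Bueckner.
A novel principle for the computation of stress intensity factors.
{\em Z. Angew. Math. Mech.}, 50:529--546, 1970.

\bibitem{De}
T.~Delmotte.
In\'egalit\'e de Harnack elliptique sur les graphes.
{\em Colloq. Math.}, 72:19--37, 1997.

\bibitem{DM}
F.~Duzaar and G.~Mingione.
Gradient estimates via non-linear potentials.
{\em Amer. J. Math.}, 133:1093--1149, 2011.

\bibitem{EOS}
V.~Ehrlacher, C.~Ortner and A.~V. Shapeev.
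Analysis of boundary conditions for crystal defect atomistic simulations.
{\em Arch. Ration. Mech. Anal.}, 222:1217--1268, 2016.

\bibitem{HL}
J.~P. Hirth and J.~Lothe.
{\em Theory of Dislocations}. Second edition, Wiley, 1982.

\bibitem{H}
T.~Hudson.
Upscaling a model for the thermally-driven motion of screw dislocations.
{\em Arch. Ration. Mech. Anal.}, 224:291--352, 2017.

\bibitem{HO14}
T.~Hudson and C.~Ortner.
Existence and stability of a screw dislocation under anti-plane deformation.
{\em Arch. Ration. Mech. Anal.}, 213:887--929, 2014.

\bibitem{HO15}
T.~Hudson and C.~Ortner.
Analysis of stable screw dislocation configurations in an anti-plane lattice model.
{\em SIAM J. Math. Anal.}, 47:291--320, 2015. arXiv:1403.0518.

\bibitem{K}
H.~Kesten.
Hitting probabilities of random walks on $\Z^d$.
{\em Stochastic Process. Appl.}, 25:165--184, 1987.

\bibitem{LL}
G.~F. Lawler and V.~Limic.
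The Beurling estimate for a class of random walks.
{\em Electron. J. Probab.}, 9:846--861, 2004.

\bibitem{LW}
D.~Li and L.~Wang.
Boundary differentiability of solutions of elliptic equations on convex domains.
{\em Manuscripta Math.}, 121:137--156, 2006.

\bibitem{M}
G.~Mingione.
Gradient potential estimates.
{\em J. Eur. Math. Soc.}, 13:459--486, 2011.

\bibitem{P}
M.~Ponsiglione.
Elastic energy stored in a crystal induced by screw dislocations: from discrete to continuous.
{\em SIAM J. Math. Anal.}, 39:449--469, 2007.

\bibitem{W}
K.-O. Widman.
H\"older continuity of solutions of elliptic systems.
{\em Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}

\end{document}
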